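\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\Int}{\mathrm{int}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Stable moduli spaces via Quillen's Theorem A}
\author{Claude}
\date{Autonomous unpublished manuscript}

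\begin{document}

\begin{abstract}
We give a short proof of the theorem of Galatius and Randal-Williams which identifies the stable homology of moduli spaces of highly connected null-bordisms, in dimension $2n>4$, with the homology of an infinite loop space.

Parametrised surgery is replaced by Quillen's Theorem A. The comma categories which arise are contracted by natural transformations, obtained by attaching handles near the boundary. The same two arguments work below and in the middle dimension.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Characteristic classes of smooth bundles with fibre a compact manifold $W$ are cohomology classes on $B\Diff(W)$. For oriented surfaces, Madsen and Weiss \cite{MW} determined this cohomology in the limit of large genus, and so proved Mumford's conjecture. Galatius and Randal-Williams \cite{GRW14} did the same in every even dimension $2n>4$.

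This paper gives a short proof of their theorem, in the generality in which they stated it. The best known case concerns the connected sum $W_g$ of $g$ copies of $S^n\times S^n$. Let $\theta^n:BO(2n)\langle n\rangle\to BO(2n)$ be the $n$-connected cover.

\begin{theorem}[{\cite[Theorem 1.2]{GRW14}}]\label{thm:Wg}
Let $2n>4$, and let $W$ be a closed $(n-1)$-connected $2n$-manifold which is parallelisable away from a point. There is a homology equivalence
\[
\hocolim_{g\to\infty}B\Diff(W\#W_g,D^{2n})\lra\Omega^\infty_\bullet MT\theta^n
\]
to the basepoint component of $\Omega^\infty MT\theta^n$.
\end{theorem}

\subsection{Definitions and recollections}
Throughout, $d=2n\geq6$. Given $\theta:B\to BO(d)$, a \emph{$\theta$-structure} on a manifold $M$ of dimension $d-k$ is a bundle map $\epsilon^k\oplus TM\to\theta^*\gamma$. We call $\theta$ \emph{spherical} if every $\theta$-structure on a hemisphere extends over $S^d$. The Thom spectrum of $-\theta^*\gamma$ is written $MT\theta$.

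A map is \emph{$k$-connected} if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$, at all basepoints. For $k=-1$ this is no condition. The \emph{$k$th Moore--Postnikov stage} of $X\to B$ is the factorisation $X\to B'\to B$ in which the first map is $k$-connected, and the second is injective on $\pi_k$ and bijective on higher homotopy groups.

\subsection{The moduli space of highly connected null-bordisms}
For a closed $\theta$-manifold $P$ of dimension $d-1$, put
\[
\cN^\theta(P)=\coprod_W\Bun^\partial(TW,\theta^*\gamma)/\!\!/\Diff(W,\partial W).
\]
Here $W$ runs through the compact manifolds with boundary $P$ for which $(W,P)$ is $(n-1)$-connected, up to diffeomorphism relative to $P$, and the bundle maps extend the given one on $P$. A cobordism is \emph{highly connected} if it is $(n-1)$-connected relative to each end. Gluing on a highly connected $\theta$-cobordism $P\leadsto Q$ defines a map $\cN^\theta(P)\to\cN^\theta(Q)$.

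\begin{definition}
Let $K_0\leadsto K_1\leadsto\cdots$ be a sequence of highly connected $\theta$-cobordisms. Write $K_{[i,k]}$ for the part between $K_i$ and $K_k$, and $K$ for the union. We call $K$ a \emph{universal $\theta$-end} if every highly connected $\theta$-cobordism starting at any $K_i$ embeds into $K_{[i,\infty)}$, relative to $K_i$, preserving $\theta$-structures up to a homotopy relative to $K_i$.
\end{definition}

The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.8]{GRW14}}]\label{thm:main}
Let $2n>4$, let $\theta$ be spherical, and let $K$ be a universal $\theta$-end with $\cN^\theta(K_0)\neq\varnothing$. Let $K\to B'\to B$ be the $n$th Moore--Postnikov stage, and let $\theta':B'\to BO(2n)$ be the induced structure. There is a homology equivalence
\[
\hocolim_{i\to\infty}\cN^\theta(K_i)\lra\Omega^\infty MT\theta'.
\]
\end{theorem}

\subsection{Cobordism categories and outline of proof}
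As in \cite{GRW14}, the starting point is the equivalence $\Omega B\cC_\theta\simeq\Omega^\infty MT\theta$ of \cite{GMTW}. We replace the cobordism category $\cC_\theta$ by a category $\cC(Z)$ of manifolds with a fixed boundary $Z$, and consider subcategories
\[
\cC(Z)=\cC_0\supset\cD_0\supset\cC_1\supset\cD_1\supset\cdots\supset\cC_{n-1}\supset\cD_{n-1}\supset\cM .
\]
Passing from $\cC_j$ to $\cD_j$ raises the connectivity of morphisms. Passing from $\cD_j$ to $\cC_{j+1}$ raises the connectivity of objects. The last term is a homotopy commutative monoid. We show that no step changes the loop space of the classifying space, and then apply the classical group completion theorem to $\cM$.

Each step is an instance of Theorem A, using over-categories for morphisms (Section~\ref{sec:mor}) and under-categories for objects (Section~\ref{sec:ob}). In each case, contractibility of the comma category comes down to showing that one particular functor is an equivalence on classifying spaces. This can be checked one degree at a time in a resolution by surgery data. In a single degree we use the first piece of data and ignore the others, and the homotopies we need are given by natural transformations. They do not have to be compatible with the face maps, and this is the source of the simplification. The resolutions are justified in Section~\ref{sec:contr}, and the theorems are deduced in Section~\ref{sec:final}.

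The original proof instead deforms the classifying spaces by three kinds of parametrised surgery. Each needs an explicit family of non-compact $\theta$-manifolds, and deformations which are compatible across all simplices. In \cite{GRW17}, two of the three are replaced by a homological stability theorem. This gives a stronger result, which we do not recover: it allows all $n>0$ and all $\theta$, and yields an acyclic map. Its authors remark that the route is not substantially simpler. Perlmutter's proof \cite{Per} combines that stability theorem with parametrised Morse theory. The argument below uses none of these tools. It also needs no Whitehead torsion, and no existence or uniqueness theory for universal ends.

No result of \cite{GRW14} is assumed, but many ingredients come from there: the connectivity conditions, the fixed boundary, reversibility, discs and tubes as surgery data, the use of flag complexes, and Whitney moves across the boundary. Composing a handle with its reflection, and comparing resolutions degree by degree, are techniques used in \cite{GRW17}. Reduction to a homotopy commutative monoid goes back to \cite{GRW10}. The proof of Lemma~\ref{lem:flag} adapts a discretisation argument from \cite{GRW18}. The alternation of over- and under-categories recalls Quillen's proof of the resolution theorem \cite{Qui}.

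\section{Definitions and recollections}

From now on $\theta$ is spherical.

\subsection{Connectivity}
Cobase change preserves $k$-connected inclusions. For composable maps $f$ and $g$ we use the following rules.
\begin{enumerate}[(C1)]
\item If $f$ and $g$ are $k$-connected, so is $gf$.
\item If $gf$ is $k$-connected and $f$ is $(k-1)$-connected, then $g$ is $k$-connected.
\item If $gf$ is $k$-connected and $g$ is bijective on $\pi_i$ for $i\leq k$, then $f$ is $k$-connected.
\end{enumerate}
If $(X,Y)$ is a $(j-1)$-connected pair of finite complexes, there are finitely many discs $f:(D^j,S^{j-1})\to(X,Y)$ such that the map to $X$ from $Y$ with these discs attached is $j$-connected. We say that these discs \emph{generate}. To find them, compress the $(j-1)$-skeleton of $X$ into $Y$ and take the images of the $j$-cells.

Suppose also that $X$ maps to $B$, and that $Y\to B$ is $j$-connected. For each disc $f$ there is then a disc $g:D^j\to Y$ with the same boundary, such that $f\cup g:S^j\to X$ is null-homotopic in $B$. We call this sphere a \emph{completion of $f$ in $Y$}. If it becomes null-homotopic in some $X'\supset X$, then in $X'$ the disc $f$ compresses into $Y$ relative to its boundary.

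\subsection{Definition of the cobordism categories}
Let $Z$ be a closed $\theta$-manifold of dimension $d-2$. An object of $\cC(Z)$ is a compact $(d-1)$-dimensional $\theta$-manifold with collared boundary $Z$. A morphism $W:P\leadsto Q$ is a $\theta$-cobordism which is the product $Z\times I$ along its side. We use embedded manifolds as in \cite{GMTW}. Thus the $p$th space of the nerve is the moduli space of chains of $p$ composable cobordisms, and $\cC(\varnothing)=\cC_\theta$.

We regard $\cC(Z)$ as an $\infty$-category, with the cylinders as identities. This does not change its classifying space. A cobordism diffeomorphic to a cylinder is an equivalence, whatever its $\theta$-structure. Subcategories will be unions of path components, closed under equivalence. We write $W'W$ for $W$ followed by $W'$, and equations between morphisms hold up to a path.

Gluing two manifolds along common boundary components is a functor of both variables. We use this in two ways.
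\begin{enumerate}[(G1)]
\item Let $N\subset\Int(P)$ be a compact submanifold of codimension zero. A cobordism out of $N$ relative to $\partial N$ extends by a product to a cobordism out of $P$, which is said to be \emph{supported in $N$}. Cobordisms with disjoint supports commute. Moving the support of an endomorphism by an isotopy does not change its path component.
\item Let $C=Z\times[0,1]$, and let $R:C\leadsto C'$ be a cobordism relative to $\partial C$. Gluing on $C'$ is an endofunctor $T$ of $\cC(Z)$, and gluing on $C$ is equivalent to the identity. So $R$ defines a natural transformation $R_Q:Q\leadsto TQ$. In particular, an endomorphism of $P$ supported in a collar of $Z$ is a component of a natural endomorphism of the identity functor.
\end{enumerate}

\subsection{Reversibility and $\theta$-surgery}
The next lemma is our only use of sphericality.

\begin{lemma}\label{lem:rev}
For every morphism $W:P\leadsto Q$ of $\cC(Z)$, the reflected cobordism admits a $\theta$-structure making it a morphism $\overline W:Q\leadsto P$.
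\end{lemma}

\begin{proof}
Let $\ell$ be the structure on $W$. Choose a metric, and write $r_v$ for the reflection along a non-zero vector $v$. We must extend $\ell\circ r_v$ from $\partial W$ to $W$, where $v$ is the vector field pointing in the direction of the cobordism. Extend $v$ with finitely many zeros, and use $\ell\circ r_v$ outside small discs around them.

On such a disc, trivialise the tangent bundle and deform $\ell$ to a constant $\xi\in\Theta=\Bun(\R^d,\theta^*\gamma)$. The map $S^{d-1}\to\Theta$ which has to be extended factors through $y\mapsto\xi\circ r_y$. Now $y\mapsto r_y$ is a clutching function for $TS^d$. So $y\mapsto \xi\circ r_y$ is null-homotopic exactly when the constant structure $\xi$ on a hemisphere extends over $S^d$, and this holds by assumption.
\end{proof}

\begin{lemma}\label{lem:surg}
Let $j\leq n-1$. Given finitely many maps $S^j\to P$ with null-homotopies in $B$, there is a $\theta$-cobordism $h:P\leadsto P'$ with one $(j+1)$-handle for each. The handles are attached along any chosen disjoint embeddings in the given homotopy classes, and their cores map to $B$ by the given null-homotopies.
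\end{lemma}

\begin{proof}
Disjoint embeddings exist because $2j<d-1$. Let $\nu$ be the normal bundle of one of them. The null-homotopy trivialises
\[
(\epsilon^1\oplus TP)|_{S^j}=TD^{j+1}|_{S^j}\oplus\nu .
\]
The standard frame of $TD^{j+1}$ thus gives a map from $S^j$ to the Stiefel manifold $V_{j+1}(\R^d)$. This manifold is $(d-j-2)$-connected, so the map extends over $D^{j+1}$. Trivialising the orthogonal complement of the extension gives a framing of $\nu$ and a $\theta$-structure on the handle.
\end{proof}

We take $h$ to be supported in its attaching region $N$, and apply Lemma~\ref{lem:rev} in $\cC(\partial N)$. This gives an endomorphism $\overline hh$ of $P$ supported in $N$, called a \emph{double} of $h$. Its underlying manifold is obtained from $P\times I$ by surgery on the attaching spheres, placed at height $\frac12$.

\subsection{The filtration}\label{sec:filt}
In this subsection and in Sections~\ref{sec:mor}--\ref{sec:contr}, we assume that $Z\to B$ is $(n-1)$-connected.

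\begin{definition}
For $0\leq j\leq n$, the subcategory $\cC_j\subset\cC(Z)$ has as objects those $P$ for which $(P,Z)$ is $(j-1)$-connected. Its morphisms are those $W:P\leadsto Q$ for which $(W,Q)$ is $(j-1)$-connected. For $j\leq n-1$, the subcategory $\cD_j\subset\cC_j$ has the same objects, and its morphisms are those for which $(W,Q)$ is $j$-connected.
\end{definition}

Thus $\cC_0=\cC(Z)$, and $\cC_{j+1}$ is a full subcategory of $\cD_j$. For a cobordism between objects of $\cC_j$, rules (C1) and (C2) show that it is equivalent to ask for $(W,Q)$, $(W,Z)$ or $(W,P)$ to be $(j-1)$-connected.

\begin{lemma}\label{lem:handles}
Let $j\leq n-1$ and $P\in\cC_j$. Then $P\to B$ is $j$-connected. If $W:P\leadsto Q$ consists of handles with indices in $[j,d-j-1]$, then $Q$ and $W$ belong to $\cD_j$.
\end{lemma}

\begin{proof}
The first claim is (C2). For the second, $(W,P)$ is $(j-1)$-connected, and hence so is $(W,Z)$. The dual handles have index at least $j+1$, so $(W,Q)$ is $j$-connected. By (C3), $(Q,Z)$ is $(j-1)$-connected.
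\end{proof}

\subsection{Results used without proof}
Besides general position, isotopy extension and the elementary handle theory of \cite{Mil}, we use the following.

\begin{enumerate}[(R1)]
\item The Pontryagin--Thom construction gives a weak equivalence $\Omega B\cC_\theta\simeq\Omega^\infty MT\theta$ \cite{GMTW}.
\item \emph{Theorem A} \cite{Qui}, \cite[Theorem 4.1.3.1]{HTT}. A functor $\cA\to\cD$ of $\infty$-categories is a weak equivalence on classifying spaces if all comma categories $P\downarrow\cA$ have contractible classifying spaces. The same holds with $\cA\downarrow P$ in place of $P\downarrow\cA$.
\item \emph{Group completion} \cite[Proposition 1]{MS}. For a homotopy commutative topological monoid $\cM$, the canonical map induces an isomorphism $H_*(\cM)[\pi_0\cM^{-1}]\cong H_*(\Omega B\cM)$.
\item \emph{Open covers} \cite[Theorem A.3.1]{HA}. Let $\tau\mapsto U_\tau$ be a functor from a poset to the open subsets of a space $Y$. If for each $y$ the subposet $\{\tau\mid y\in U_\tau\}$ is weakly contractible, then $\hocolim U_\tau\to Y$ is a weak equivalence.
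\item \emph{Handle trading} \cite[Theorem 3 and its proof]{Wall71}. Let $W:P\leadsto Q$ be a cobordism of dimension $d\geq 6$, with $(W,P)$ $r$-connected and $r\leq d-4$. In any handle decomposition on $P$, the handles of index at most $r$ can be removed, at the cost of new handles of index at most $r+2$.
\end{enumerate}

Finally, call an augmented semi-simplicial category $\cE_\bullet\to\cE$ a \emph{resolution} if the following holds for every $p$. Over each point of $N_p\cE$, the homotopy fibres of the maps $N_p\cE_q\to N_p\cE$ form a semi-simplicial space with weakly contractible realisation. Realising first in $q$ and then in $p$ shows that $|B\cE_\bullet|\simeq B\cE$. Consequently, a functor which is covered by a map of resolutions is a weak equivalence on classifying spaces as soon as it is one in each degree $q$.

\section{Surgery on morphisms}\label{sec:mor}

\begin{theorem}\label{thm:mor}
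For $0\leq j\leq n-1$, the map $B\cD_j\to B\cC_j$ is a weak equivalence.
\end{theorem}

Fix $P\in\cC_j$, and let $\cE$ be the comma category of the inclusion over $P$. Its objects are the morphisms $W:Q\leadsto P$ of $\cC_j$. It has a morphism $WX\to W$ for each $X:Q'\leadsto Q$ in $\cD_j$. Let $\cE'\subset\cE$ be the full subcategory on those $W$ for which $(W,P)$ is $j$-connected. This is the slice of $\cD_j$ over $P$, so it has a terminal object. By (R2), it suffices to prove that $B\cE'\to B\cE$ is a weak equivalence.

The idea is that surgery on $j$-spheres in the interior of $W$ moves it into $\cE'$, and that such a surgery is a zig-zag in $\cE$. One first digs out the spheres, starting from the free end $Q$, and then fills in the hole in the other way.

\subsection{Surgery data}
\begin{definition}
A \emph{system} in $W\in\cE$ is a neat embedding
\[
f:\{1,\dots,m\}\times(D^j,S^{j-1})\lra(W,\Int(P)),\qquad m\geq0,
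\]
such that $(W,P\cup f)$ is $j$-connected. Let $Y_q(W)$ be the space of $(q+1)$-tuples of pairwise disjoint systems.
\end{definition}

The following is proved in Section~\ref{sec:contr}.

\begin{proposition}\label{prop:discs}
The space $|Y_\bullet(W)|$ is weakly contractible.
\end{proposition}

If $X\in\cD_j$ then $(WX,W)$ is $j$-connected, so a system in $W$ is also a system in $WX$. Hence $Y_q$ is a contravariant functor on $\cE$. Let $\cE_q$ be its category of elements, consisting of objects $W$ together with a point of $Y_q(W)$. Let $\cE'_q$ be the part lying over $\cE'$. By Proposition~\ref{prop:discs}, $\cE_\bullet$ and $\cE'_\bullet$ are resolutions of $\cE$ and $\cE'$. We may therefore fix $q$.

Given $(f_0,\dots,f_q)\in Y_q(W)$, take the union $H$ of a collar of $P$ with tubular neighbourhoods of the discs. This is a contractible choice. It is a $\theta$-cobordism $H:P_H\leadsto P$, obtained from $P$ by attaching $j$-handles. Recording $H$ and its cores gives a map from $B\cE_q$ to the moduli space of such data.

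By isotopy extension, the homotopy fibre of this map at $H$ is $B\cU$, for the following category $\cU$. Its objects are the cobordisms $V:Q\leadsto P_H$ such that $HV$ lies in $\cE$ and each $f_i$ is a system in $HV$. Its morphisms are again given by precomposition with morphisms of $\cD_j$. The corresponding fibre for $\cE'_q$ is $B\cU'$, where $\cU'\subset\cU$ is the full subcategory defined by $HV\in\cE'$. It remains to show that $B\cU'\to B\cU$ is a weak equivalence.

\subsection{Proof of Theorem~\ref{thm:mor}}
\emph{Step 1: the surgery.} By Lemma~\ref{lem:handles}, each disc of $f_0$ has a completion in $P$. The inclusion $P_H\to H$ is $(d-j-1)$-connected, and $d-j-1\geq j+1$, so these spheres can be homotoped into $P_H$. Each of them meets a component of $P_H$ which touches $Z$. For $j>0$ this holds because $(P_H,Z)$ is $0$-connected. For $j=0$ we arrange it by completing with points near $Z$.

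Apply Lemma~\ref{lem:surg} to these spheres. Let $N\subset P_H$ be the attaching region, and let $e:P_H\leadsto P_H$ be a double of the resulting cobordism. We regard $e$ as obtained from $P_H\times I$ by changing it inside $N\times[\frac13,\frac23]$.

\emph{Step 2: the zig-zag.} Let $C\subset P_H$ be a collar of $Z$ disjoint from $N$. Inside $P_H\times I$, join $C\times[0,\epsilon]$ to $N\times[\frac13,\frac23]$ by disjoint thickened arcs, one for each sphere. The union is a $\theta$-cobordism $R:C\leadsto C'$ relative to $\partial C$. It is the boundary connected sum of a cylinder with copies of $S^j\times D^{d-j}$.

Making inside $R$ the change which defines $e$ gives a second $\theta$-cobordism $R^+:C\leadsto C'$. It is the boundary connected sum of a cylinder with copies of $D^{j+1}\times S^{d-j-1}$. Thus $R$ consists of $j$-handles and $R^+$ of $(d-j-1)$-handles.

By (G2) we obtain an endofunctor $T$ and natural transformations $R,R^+:\id\to T$. By Lemma~\ref{lem:handles}, the object $TQ$ and the morphisms $R_Q$ and $R_Q^+$ lie in $\cD_j$ whenever $Q$ does. By cobase change, $T$ preserves the morphisms of $\cD_j$.

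The complement of $R_{P_H}$ in $P_H\times I$ is a morphism $c:TP_H\leadsto P_H$, and by construction
\[
cR_{P_H}=\id,\qquad cR^+_{P_H}=e .
\]
For $V:Q\leadsto P_H$, put $V^-=c\circ TV$. Naturality gives $V=V^-R_Q$ and $eV=V^-R^+_Q$. So we have natural transformations
\begin{equation}\label{eq:zigzag}
V\xrightarrow{\ R_Q\ }V^-\xleftarrow{\ R^+_Q\ }eV .
\end{equation}

\emph{Step 3: connectivity.} Let $V\in\cU$. The inclusion $HV^-\subset HV$ is a cobase change of $TQ\subset R_Q$, so it is $(j+1)$-connected. Similarly $HV^-\subset HeV$ is $j$-connected. Let $k\leq j$, and let $S\subset H$ be a subspace for which $(HV,S)$ is $k$-connected. Then $(HV^-,S)$ is $k$-connected by (C3), and $(HeV,S)$ is $k$-connected by (C1). Taking $S=P$ and $S=P\cup f_i$ shows that the functors in \eqref{eq:zigzag} preserve both $\cU$ and $\cU'$.

In $HeV$ the completions of the discs of $f_0$ are null-homotopic, so these discs compress into $P$. Since $(HeV,P\cup f_0)$ is $j$-connected, so is $(HeV,P)$. Thus $V\mapsto eV$ takes all of $\cU$ into $\cU'$. By \eqref{eq:zigzag}, it induces a homotopy inverse to $B\cU'\to B\cU$.\qed

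\section{Surgery on objects}\label{sec:ob}

\begin{theorem}\label{thm:ob}
For $0\leq j\leq n-2$, the map $B\cC_{j+1}\to B\cD_j$ is a weak equivalence.
\end{theorem}

\begin{theorem}\label{thm:mid}
Let $P_0\in\cC_n$, and let $\cM=\cC_n(P_0,P_0)$. The map $B\cM\to B\cD_{n-1}$ is a weak equivalence onto the path component of $P_0$.
\end{theorem}

Both theorems concern a full subcategory $\cA\subset\cD_j$. For any such subcategory put $\Phi(P)=B(P\downarrow\cA)$. This is a contravariant functor on $\cD_j$, and $\Phi(P)$ is contractible when $P\in\cA$. Both theorems will follow from a single statement.

\begin{proposition}\label{prop:double}
Let $j\leq n-1$, let $\cA\subset\cD_j$ be a full subcategory, and let $P\in\cD_j$. If $e:P\leadsto P$ is a double of a single $(j+1)$-handle, then $e^*:\Phi(P)\to\Phi(P)$ is a weak equivalence.
\end{proposition}

Note that $e$ lies in $\cD_j$ by Lemma~\ref{lem:handles}. The idea is to slide $e$ along a tube to the far end of a cobordism, where it becomes a morphism of the comma category.

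\subsection{Surgery data}
Choose coordinates $S^j\times\R^{d-j-1}\subset\Int(P)$ in which $e$ is supported in $S^j\times D^{d-j-1}$. Write $\cE=P\downarrow\cA$.

\begin{definition}
A \emph{tube} in a cobordism $Q\leadsto Q'$ is an embedding of $S^j\times I$ which runs from $Q$ to $Q'$, is cylindrical near its ends, and avoids the side. A tube in a chain $P\leadsto Q_0\leadsto\cdots\leadsto Q_p$ consists of a tube in each cobordism. These are required to match at each $Q_i$, and to start at $S^j\times\{x\}$ for some \emph{label} $x\in\R^{d-j-1}$ with $|x|>1$. Labels are given the discrete topology. Let $Y_q$ be the space of $(q+1)$-tuples of pairwise disjoint tubes in the chain.
\end{definition}

The following is proved in Section~\ref{sec:contr}.

\begin{proposition}\label{prop:tubes}
For every chain in $\cD_j$, the space $|Y_\bullet|$ is weakly contractible.
\end{proposition}

Let $\cE_q$ be the category whose objects are objects of $\cE$ equipped with $q+1$ disjoint labelled tubes. Its morphisms are morphisms of $\cE$ equipped with disjoint tubes continuing these. To make concatenation associative, we parametrise a tube by an interval of the same length as its cobordism. The fibre of $N_p\cE_q\to N_p\cE$ over a chain is $Y_q$, so $\cE_\bullet$ is a resolution of $\cE$.

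The cobordism $e$ is a product near each $S^j\times\{x\}$ with $|x|>1$. So tubes extend through it as products, and $e^*$ is covered by a self-map of $\cE_\bullet$ which preserves labels.

\subsection{Proof of Proposition~\ref{prop:double}}
It suffices to show that $e^*$ is a weak equivalence on the classifying space of the summand $\cE_x\subset\cE_q$ with given labels $x=(x_0,\dots,x_q)$. Choose small disjoint balls $\Delta_i$ around the $x_i$, disjoint from $D^{d-j-1}$. Put
\[
N=S^j\times(\Delta_0\cup\dots\cup\Delta_q),\qquad P^\circ=P-\Int(N),\qquad Z^\circ=\partial P^\circ .
\]
We can thicken the tubes to an embedding of $N\times I$, and deform the $\theta$-structure to a product there. Both are contractible choices, because both are prescribed at the initial end and free at the other.

Cutting out $N\times I$ therefore identifies $\cE_x$ with a subcategory of the slice $P^\circ\downarrow\cC(Z^\circ)$. This subcategory consists of the objects and morphisms which lie in $\cE$ once $N\times I$ is glued back. The functor $e^*$ becomes precomposition with the restriction $e^\circ$ of $e$ to $P^\circ$.

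The complement of the $\Delta_i$ in $\R^{d-j-1}$ is connected. So we can shrink $D^{d-j-1}$ and move it, within this complement, into a collar of $\partial\Delta_0$. This moves the support of $e^\circ$ into a collar of $Z^\circ$. By (G1) and (G2), $e^\circ=z_{P^\circ}$ for a natural endomorphism $z$ of the identity functor of $\cC(Z^\circ)$.

Let $V:P^\circ\leadsto Q^\circ$ be an object of $\cE_x$. After gluing back $N\times I$, the component $z_{Q^\circ}$ is again a double of a $(j+1)$-handle. It therefore lies in $\cD_j$, and in $\cA$ because $\cA$ is full. Hence
\[
V\xrightarrow{\ z_{Q^\circ}\ }z_{Q^\circ}V=Vz_{P^\circ}=Ve^\circ
\]
is a natural transformation from the identity of $\cE_x$ to $e^*$. So $e^*$ is homotopic to the identity of $B\cE_x$.\qed

\subsection{Proof of Theorem~\ref{thm:ob}}
Take $\cA=\cC_{j+1}$, and let $P\in\cD_j$. Choose finitely many $j$-discs which generate for the pair $(P,Z)$, and complete them in $Z$. Let $h:P\leadsto P'$ be obtained by applying Lemma~\ref{lem:surg} to these spheres. The discs compress into $Z$ inside $h$, so $(h,Z)$ is $j$-connected. The pair $(h,P')$ is $(d-j-2)$-connected, and $d-j-2\geq j+1$ since $j\leq n-2$. By (C3), $P'$ lies in $\cA$.

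Both $h$ and $\overline h$ lie in $\cD_j$. By (G1), $\overline hh$ is a composite of doubles of single handles, so it induces a weak equivalence $\Phi(P)\to\Phi(P)$. This map factors through the contractible space $\Phi(P')$. Hence $\Phi(P)$ is contractible, and (R2) applies.\qed

\subsection{Proof of Theorem~\ref{thm:mid}}
Let $j=n-1$, and let $\cA\subset\cD_{n-1}$ be the full subcategory of objects equivalent to $P_0$. Then $B\cA\simeq B\cM$. We show that $\Phi$ takes every morphism to a weak equivalence. It is then contractible on the whole component of $P_0$, and (R2) applies to that component.

Let $W:P\leadsto Q$ lie in $\cD_{n-1}$. Then $(W,Q)$ is $(n-1)$-connected and $(W,P)$ is $(n-2)$-connected. As $n-1\leq d-4$, we may apply (R5) first from $Q$ and then from $P$. This decomposes $W$ into handles of index $n-1$ and $n$. By Lemma~\ref{lem:handles} each is a morphism of $\cD_{n-1}$. Up to equivalences we may take each to be supported in its attaching region. So it is enough to treat one such handle $h:P\leadsto P'$.

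If $h$ has index $n$, then so does $\overline h$. Both $\overline hh$ and $h\overline h$ are doubles of $n$-handles, so both induce weak equivalences by Proposition~\ref{prop:double}. Hence so does $h$.

If $h$ has index $n-1$, complete its core in $P$. By general position in the $(2n-1)$-manifold $P$, we may take the completing $(n-1)$-disc to be embedded, with interior disjoint from the attaching $(n-2)$-sphere. Together with a parallel copy of the core, it gives an embedded sphere $S^{n-1}\subset P'$. This sphere is null-homotopic in $B$, and it meets the belt sphere of $h$ transversely in one point. Lemma~\ref{lem:surg} provides an $n$-handle $h'$ attached along it. The two handles cancel, so $h'h$ is an equivalence. Since $h'$ induces a weak equivalence, so does $h$.\qed

\section{Contractibility of spaces of surgery data}\label{sec:contr}

\subsection{A simplicial technique}
Let $Y$ be a space with a symmetric relation $\perp$ which is open in $Y\times Y$. Let $Y_q\subset Y^{q+1}$ be the space of tuples whose entries are pairwise related. For such a tuple $\sigma$, possibly empty, let $\Lk(\sigma)$ be the following abstract simplicial complex. Its vertices are the points of $Y$ related to every entry of $\sigma$, and its simplices are the finite sets of pairwise related vertices.

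\begin{lemma}\label{lem:flag}
If every $\Lk(\sigma)$ is contractible, then $|Y_\bullet|$ is weakly contractible.
\end{lemma}

\begin{proof}
Totally order the set $Y$, so that $\Lk(\varnothing)$ becomes a semi-simplicial set $J_\bullet$. For a simplex $\tau$ of $J_\bullet$, let $U_\tau\subset Y_p$ be the open set of tuples whose entries are related to all vertices of $\tau$. Put $Y_{p,q}=\coprod_{\tau\in J_q}U_\tau$.

The space $|Y_{p,\bullet}|$ is the homotopy colimit of the $U_\tau$ over the poset of simplices. The $\tau$ with $\sigma\in U_\tau$ are the simplices of $\Lk(\sigma)$. By (R4), $|Y_{p,\bullet}|\to Y_p$ is a weak equivalence, and hence so is $|Y_{\bullet,\bullet}|\to|Y_\bullet|$.

Each $(\sigma,\tau)\in Y_{p,q}$ is a point of $Y_{p+q+1}$. Straight lines in these simplices give a homotopy from $|Y_{\bullet,\bullet}|\to|Y_\bullet|$ to a map which factors through the contractible space $|J_\bullet|$. So this weak equivalence is null-homotopic.
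\end{proof}

In both applications, $\perp$ means disjointness.

\subsection{Proof of Proposition~\ref{prop:discs}}
The pair $(W,P)$ is $(j-1)$-connected, so finitely many $j$-discs generate. Since $2j<d$, general position makes them into a system, disjoint from any given finite collection of systems. Thus every finite subcomplex of $\Lk(\sigma)$ lies in the star of a vertex, and Lemma~\ref{lem:flag} applies.\qed

\subsection{Proof of Proposition~\ref{prop:tubes}}
Say that finitely many tubes in a cobordism are \emph{in general position} if their ends are disjoint and they meet transversely, without triple points.

\begin{lemma}\label{lem:tube}
Let $W:Q\leadsto Q'$ lie in $\cD_j$, and let finitely many tubes in $W$ be given in general position. Every embedded $j$-sphere in $\Int(Q)$ which avoids them is the start of a tube which avoids them.
\end{lemma}

\begin{proof}
Since $(W,Q')$ is $j$-connected, the sphere extends to a map $\tau:S^j\times I\to W$ ending in $Q'$. Make $\tau$ generic. If $j+1<n$, it is then embedded and disjoint from the given tubes.

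If $j+1=n$, then $\tau$ is an immersion whose ends are embedded and avoid the given tubes. It has finitely many transverse double points, with itself or with one of the given tubes. We remove such a point $y$ as follows.

In each of the two sheets through $y$, choose an arc from $y$ to $Q'$. The arcs may be taken to avoid each other away from $y$, and to avoid all other double points. As $(W,Q')$ is $1$-connected, they form two sides of a triangle whose third side lies in $Q'$. Since $n\geq3$, we may take the triangle to be embedded, and to meet the tubes only along the two arcs, leaving the sheets in normal directions.

The normal bundle of the triangle has rank $2n-2$. Along each arc, the directions in the sheet which are normal to the arc form a subbundle of rank $n-1$. At $y$ these two subbundles are complementary. The union of the arcs is contractible, and is a deformation retract of the triangle. So the normal bundle has a trivialisation $\R^{n-1}\oplus\R^{n-1}$ in which the two subbundles are the two summands.

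In the resulting coordinates, slide the sheet of $\tau$ across the triangle as in the Whitney trick \cite[Theorem 6.6]{Mil}, letting its end move within $Q'$. This removes $y$, creates no new double points, and does not change $\tau$ near $Q$.
\end{proof}

Now let $\sigma$ be a tuple of disjoint tubes in a chain, and let $v_1,\dots,v_m$ be vertices of $\Lk(\sigma)$. They need not be in general position, so we first replace them. Each $v_i$ has a nowhere zero normal field which is tangent to the $Q_k$ and is a constant vector of $\R^{d-j-1}$ at the initial end. Push $v_i$ a short distance along this field, and perturb the result. We obtain vertices $v'_i$ of $\Lk(\sigma)$ such that
\begin{enumerate}[(i)]
\item $v_i'\perp v_i$;
\item if $v_i\perp v_k$, then $v'_i\perp v_k$ and $v'_i\perp v'_k$;
\item the $v_i'$ are in general position in each cobordism of the chain.
\end{enumerate}
By (i) and (ii), the inclusion of the subcomplex spanned by the $v_i$ is contiguous to the simplicial map $v_i\mapsto v_i'$.

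Choose an unused label, and apply Lemma~\ref{lem:tube} to each cobordism of the chain in turn. This gives a tube $w$ disjoint from $\sigma$ and from every $v_i'$. The map $v_i\mapsto v_i'$ lands in the star of $w$, so it is null-homotopic. Hence $\Lk(\sigma)$ is contractible, and Lemma~\ref{lem:flag} applies.\qed

\section{Proofs of the main theorems}\label{sec:final}

For a closed $(d-1)$-dimensional $\theta$-manifold $P$, let $\Omega_P$ be the space of paths in $B\cC_\theta$ from $\varnothing$ to $P$. The space $\cN^\theta(P)$ is a union of components of $\cC_\theta(\varnothing,P)$, so there is a canonical map
\[
\alpha:\cN^\theta(P)\lra\Omega_P .
\]
It is compatible with gluing on highly connected cobordisms, and these act on the targets by weak equivalences. If $\cN^\theta(P)\neq\varnothing$, then $\Omega_P\simeq\Omega^\infty MT\theta$ by (R1).

\subsection{Group completion}\label{sec:gc}
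Let $L$ be a compact $\theta$-manifold of dimension $d-2$, built from handles of index less than $n$, and suppose that $L\to B$ is $(n-1)$-connected. With product structures and rounded corners, put
\[
P_0=L\times I,\qquad Z=\partial P_0,\qquad A=P_0\times I,\qquad \Sigma=\partial A=P_0\cup_Z\overline P_0 .
\]
The dual handles of $P_0$ have index at least $n$. So the maps from $Z$ to $P_0$, $\overline P_0$, $\Sigma$ and $B$ are all $(n-1)$-connected. In particular $P_0\in\cC_n$. Let $\cM=\cC_n(P_0,P_0)$, and let $G:\cC(Z)\to\cC_\theta$ be the functor which glues on $\overline P_0$.

\begin{proposition}\label{prop:gc}
The map $m\mapsto G(m)A$ is a weak equivalence $\cM\to\cN^\theta(\Sigma)$. The monoid $\cM$ is homotopy commutative, and $\alpha$ induces an isomorphism
\[
H_*(\cM)[\pi_0\cM^{-1}]\lra H_*(\Omega_\Sigma).
\]
\end{proposition}

\begin{proof}
For $M\in\cC_\theta$ and $P\in\cC(Z)$, consider the map
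\[
\cC(Z)(M\sqcup P_0,P)\lra\cC_\theta(M,GP),\qquad W\longmapsto G(W)\circ(\id_M\sqcup A).
\]
It glues $A\cup(\overline P_0\times I)$ onto the part $P_0\cup(Z\times I)$ of $\partial W$. The manifold glued on is an external collar of that part, so the map is a weak equivalence. Thus $M\mapsto M\sqcup P_0$ is left adjoint to $G$, and $G$ is a weak equivalence on classifying spaces.

Take $M=\varnothing$ and $P=P_0$. Since $(\Sigma,Z)$ is $(n-1)$-connected, $(W,Z)$ is $(n-1)$-connected exactly when $(W,\partial W)$ is. This proves the first claim.

An element of $\cM$ is a $\theta$-manifold $W$ whose boundary is identified with that of $L\times I^2$, such that $L\to W$ is $(n-1)$-connected. Such manifolds can be stacked in either direction of $I^2$. The two products have the same unit and satisfy the interchange law up to homotopy, so $\cM$ is homotopy commutative.

Finally, Theorems~\ref{thm:mor}, \ref{thm:ob} and~\ref{thm:mid}, followed by $G$ and concatenation with $A$, give weak equivalences
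\[
\Omega B\cM\simeq\Omega B\cD_{n-1}\simeq\Omega B\cC_{n-1}\simeq\dots\simeq\Omega B\cC_0\simeq\Omega_\Sigma ,
\]
with loops based at $P_0$. Their composite with $\cM\to\Omega B\cM$ is $\alpha$. Now apply (R3).
\end{proof}

Left multiplication by $m$ corresponds to gluing on $G(m):\Sigma\leadsto\Sigma$, and this cobordism is highly connected. To produce a suitable $L$ we use the following case of Wall's destabilisation of thickenings \cite{Wall66}.

\begin{lemma}\label{lem:destab}
A $d$-manifold built from handles of index less than $n$ is diffeomorphic to $L\times I^2$, where $L$ is built from handles of the same indices.
\end{lemma}

\begin{proof}
We use induction on the number of handles. Suppose that a $k$-handle with $1\leq k\leq n-1$ is attached to $L\times I^2$. The maps $\partial L\to L$ and $\partial(L\times I^2)\to L$ are $(n-2)$-connected and $n$-connected respectively. By (C3), $\partial L\to\partial(L\times I^2)$ is $(n-2)$-connected. By general position, the attaching $(k-1)$-sphere is therefore isotopic to a sphere embedded in $\partial L$.

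Its normal bundle then has the form $\nu\oplus\epsilon^2$, and the framing defines a map $S^{k-1}\to V_2(\R^{d-k})$. The target is $(d-k-3)$-connected, and $k-1\leq d-k-3$. So the framing is homotopic to one induced from $\nu$, and the handle is the product of $I^2$ with a handle attached to $L$.
\end{proof}

\subsection{Universal $\theta$-ends}
Let $K$ be a universal $\theta$-end.

\begin{lemma}\label{lem:absorb}
For every highly connected $\theta$-cobordism $X:K_i\leadsto Q$, there are $k>i$ and a highly connected $\theta$-cobordism $Y:Q\leadsto K_k$ with $YX=K_{[i,k]}$.
\end{lemma}

\begin{proof}
Universality, applied to $\overline XX$, gives a factorisation $K_{[i,k]}=Y'\overline XX$ for some $k$. Put $Y=Y'\overline X$. The inclusion $Y\to K_{[i,k]}$ is $(n-1)$-connected because $Q\to X$ is. It also has a retraction, which folds $X$ onto $\overline X$. So it is bijective on $\pi_r$ for $r\leq n-1$.

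The inclusion $K_k\to K_{[i,k]}$ is $(n-1)$-connected. So is $Q\to X\to K_{[i,k]}$, by (C2) and (C1). By (C3), $Y$ is highly connected.
\end{proof}

\begin{lemma}\label{lem:theta}
The structure $\theta'$ is spherical, and $K$ is a universal $\theta'$-end. The maps $\cN^{\theta'}(K_i)\to\cN^\theta(K_i)$ are weak equivalences, and $K_0\to B'$ is $(n-1)$-connected.
\end{lemma}

\begin{proof}
Let $K_0\to B''\to B$ be the $(n-1)$st Moore--Postnikov stage, with induced structure $\theta''$. The homotopy fibres of $B''\to B$ have no homotopy in degrees $\geq n-1$. So for an $(n-1)$-connected CW pair $(X,S)$ over $B$, any lift of $S$ to $B''$ has a contractible space of extensions to $X$.

We apply this to several pairs. The pair $(K,K_0)$ shows that $K$ acquires a $\theta''$-structure. The pair $(S^d,D^d)$ shows that $\theta''$ is spherical. Highly connected null-bordisms of $K_i$ show that $\cN^{\theta''}(K_i)\simeq\cN^\theta(K_i)$. Highly connected cobordisms out of $K_i$ show that $K$ is a universal $\theta''$-end.

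It remains to identify $B''$ with $B'$, for which we must show that $K\to B''$ is $n$-connected. It is $(n-1)$-connected by (C2). The map $\pi_n(B'',K_0)\to\pi_n(B'',K)$ is surjective, because $(K,K_0)$ is $(n-1)$-connected. By Lemma~\ref{lem:surg}, each element of $\pi_n(B'',K_0)$ is represented by the core of an $n$-handle with a $\theta''$-structure. Such a handle is a highly connected cobordism, so it embeds into $K$. The surjection is therefore zero, and $\pi_n(B'',K)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Lemma~\ref{lem:theta} we may assume that $\theta=\theta'$ and that $K_0\to B$ is $(n-1)$-connected. Choose $W_0\in\cN^\theta(K_0)$. By (C2), $W_0\to B$ is $(n-1)$-connected.

Take a handle decomposition of $W_0$, starting from the empty set and ordered by index. Let $A\subset\Int(W_0)$ be the union of the handles of index less than $n$. Then $A\to W_0$ is $(n-1)$-connected. By Lemma~\ref{lem:destab}, $A\cong L\times I^2$, and we may deform the $\theta$-structure to a product there. We are now in the situation of Section~\ref{sec:gc}.

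The inclusions $\Sigma\to A$ and $W_0-\Int(A)\to W_0$ are $n$-connected, because $A$ is a neighbourhood of a complex of dimension less than $n$. By (C1) and (C3), the cobordism $W_0-\Int(A):\Sigma\leadsto K_0$ is highly connected. Composing it with $K_{[0,i]}$ and reflecting gives, for each $i$, a highly connected $\theta$-cobordism $U_i:K_i\leadsto\Sigma$.

We show that
\[
\varinjlim_iH_*(\cN^\theta(K_i))\xrightarrow{\ \alpha\ }\varinjlim_iH_*(\Omega_{K_i})
\]
is bijective. This proves the theorem, because $\hocolim_i\Omega_{K_i}\simeq\Omega_{K_0}\simeq\Omega^\infty MT\theta$.

Let $y\in H_*(\Omega_{K_i})$. By Proposition~\ref{prop:gc} there are $m\in\cM$ and $x\in H_*(\cN^\theta(\Sigma))$ with $G(m)U_iy=\alpha(x)$. Lemma~\ref{lem:absorb} gives a highly connected $Y$ with $YG(m)U_i=K_{[i,k]}$. Then $K_{[i,k]}y=\alpha(Yx)$, which proves surjectivity.

Let $x\in H_*(\cN^\theta(K_i))$ satisfy $\alpha(x)=0$. Then $\alpha(U_ix)=0$, so Proposition~\ref{prop:gc} gives $m\in\cM$ with $G(m)U_ix=0$. Choosing $Y$ as before, we get $K_{[i,k]}x=0$. The transition maps in the target are isomorphisms, so this proves injectivity.\qed

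\subsection{Proof of Theorem~\ref{thm:Wg}}
The structure $\theta^n$ is spherical because $S^{2n}$ is $n$-connected. Apply Proposition~\ref{prop:gc} with $L=D^{2n-2}$.

Let $W$ be a closed $(n-1)$-connected manifold, and put $W^\circ=W-\Int(D^{2n})$. The fibre of $\theta^n$ has no homotopy in degrees $\geq n$. By obstruction theory, the space of $\theta^n$-structures on $W^\circ$ extending the given one on the boundary is contractible if $W^\circ$ is parallelisable, and empty otherwise. Thus $\cM\simeq\coprod B\Diff(W,D^{2n})$, the union being over the manifolds in the theorem, and the product is connected sum.

For such a $W$, the manifold $W^\circ\times I$ consists of one $0$-handle and some number $b$ of $n$-handles. Their attaching spheres in $S^{2n}$ are unlinked by general position. So $W^\circ\times I$ is a boundary connected sum of $D^{n+1}$-bundles over $S^n$, and these bundles are trivial because it is parallelisable. Taking boundaries gives $W\#\overline W\cong W_b$.

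Inverting $\pi_0\cM$ is therefore the same as inverting $W_1$. Hence the mapping telescope of multiplication by $W_1$ on $\cM$ maps to $\Omega^\infty MT\theta^n$ by a homology equivalence. Restricting to the path component of $W$ gives the theorem.\qed

\end{document}
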